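\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[round]{natbib}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\IL}{\mathsf{IL}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\Mul}{\mathit{Mul}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The intuitionistic and modal first-order logics of the real line are not recursively axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

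\begin{abstract}
In topological semantics, the propositional logic of the real line is intuitionistic logic or, in the modal language, \textsf{S4}. When quantifiers over a fixed domain are added, the standard calculi remain complete for the rational line, but they are incomplete for the real line. This raises the question of which calculi should replace them.

We show that no effective calculus can. The intuitionistic first-order logic of the real line is $\Pi^1_1$-complete, is not compact, and lacks Craig interpolation. We also prove a first-order counterpart of Tarski's completeness theorem: every non-discrete locally connected metrizable space has this same logic, which is the logic of all locally connected spaces. The modal first-order logic of the real line is harder still. It is $\Pi^2_1$-complete, even with unary predicates only, and it depends on the continuum hypothesis.
\end{abstract}

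\section{Introduction}

Topological semantics interprets intuitionistic formulas as open subsets of a space, and the modality $\Box$ as the interior operator. Its founding results say that one familiar space is enough: intuitionistic propositional logic and \textsf{S4} are complete for the real line \citep{Tarski:38,McKinseyTarski:44}, and indeed for any metrizable space without isolated points \citep{RasiowaSikorski:63}.

The extension to quantifiers goes back to \citet{Mostowski:48} and was developed by \citet{RasiowaSikorski:63}. One fixes a domain of individuals and interprets the quantifiers as joins and meets. The intuitionistic predicate calculus \textsf{QH} and the modal predicate calculus \textsf{QS4} are complete for the class of all spaces, and much is known about individual spaces. \citet{Kremer:14} proved that \textsf{QS4} is strongly complete for the rational line. \citet{Kremer:19} proved that \textsf{QH} is strongly complete for every zero-dimensional metrizable space without isolated points, which covers the rationals, the irrationals, and the Cantor space.

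These theorems leave out the real line, and it is known that they cannot be extended to it \citep[see][]{Kremer:14,Kremer:19}. For instance, Markov's principle
$$\forall v(Pv\lor\neg Pv)\land\neg\neg\exists vPv\to\exists vPv$$
is unprovable in \textsf{QH} but valid on every locally connected space. Completeness of \textsf{QH} can be restored by changing the semantics so that the domain varies from point to point \citep{Moerdijk:82,Kremer:19}. In the original semantics, however, the real line determines proper extensions $\IL_\R$ of \textsf{QH} and $\ML_\R$ of \textsf{QS4}. To our knowledge, the most basic questions about them have not been answered:

\begin{itemize}
\item \textbf{Open Question 1: The intuitionistic logic of the real line}\\
Does $\IL_\R$ have a recursive axiomatization? Does it have a strongly complete finitary proof system?
\item \textbf{Open Question 2: The modal logic of the real line}\\
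Does $\ML_\R$ have a recursive axiomatization?
\end{itemize}

We answer both questions negatively and find the exact complexities: $\IL_\R$ is $\Pi^1_1$-complete and $\ML_\R$ is $\Pi^2_1$-complete. We also determine the intuitionistic logic of every locally connected metrizable space. It is classical logic if the space is discrete, and $\IL_\R$ otherwise.

Our strategy comes from the proof by \citet{CiardelliKontinen:26} that inquisitive first-order logic is not recursively axiomatizable. They use a sentence $\eta$ that expresses finiteness under a side condition. Persistence makes the side condition inexpressible, but its \emph{failure} is expressed by a sentence $\theta$. Any counterexample to an implication of the form $\eta\to\alpha\lor\theta$ must therefore meet the side condition. In our setting, openness plays the part of persistence. We give a sentence $\eta$ which, at certain critical points, forces every individual to be finitely many steps from a distinguished one. The critical points form a closed set, and its complement is the value of a sentence $\theta$. What changes is the source of finiteness. Ciardelli and Kontinen obtain it from quantification over substates. We obtain it from the fact that, in an open cover of a connected set, any two points are linked by a finite chain.

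There are earlier non-axiomatizability results for neighboring systems. They concern first-order logics of certain linearly ordered Heyting algebras \citep{Baaz:07}, topological \textsf{S4} with propositional quantifiers \citep{Kremer:97}, and first-order tense logic over real time, where the result is due to Scott \citep[see][]{Gabbay:94}. In our case the truth values are not linearly ordered, and the language has neither propositional quantifiers nor access to the order of $\R$.

Section \ref{sec:background} fixes the semantics. Sections \ref{sec:compactness} and \ref{sec:re} answer Open Question 1. Section \ref{sec:spaces} treats the other locally connected spaces, and Section \ref{sec:craig} refutes interpolation. Section \ref{sec:modal} answers Open Question 2, and Section \ref{sec:conclusion} lists some remaining problems.

\section{Background}\label{sec:background}

\paragraph{Syntax.} A signature is a countable set of predicate symbols and constants. Formulas are built from atoms and $\bot$ with $\land,\lor,\to,\forall,\exists$, and $\neg\phi$ abbreviates $\phi\to\bot$. There is no built-in equality. Complexity statements refer to a computable signature with infinitely many symbols of each kind, although each lower bound uses only finitely many.

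\paragraph{Models.} A \emph{model} on a non-empty topological space $X$ is a triple $M=(X,D,I)$. Here $D$ is a non-empty set of \emph{individuals}, and $I$ assigns an individual to each constant and an open set $I(P)(\bar d)\subseteq X$ to each $n$-ary predicate $P$ and each $\bar d\in D^n$. A \emph{$D$-sentence} is a sentence that may contain individuals as parameters. Each point $x$ determines a classical structure $\M_x$ with domain $D$, in which $P$ holds of $\bar d$ iff $x\in I(P)(\bar d)$.

\paragraph{Semantics.} Every $D$-sentence has an open set as its value:
\begin{align*}
\val{P\bar d}&=I(P)(\bar d) & \val{\bot}&=\emptyset\\
\val{\phi\land\psi}&=\val\phi\cap\val\psi & \val{\phi\lor\psi}&=\val\phi\cup\val\psi\\
\val{\forall v\phi}&=\inte\textstyle\bigcap_{d\in D}\val{\phi(d)} & \val{\exists v\phi}&=\textstyle\bigcup_{d\in D}\val{\phi(d)}\\
\val{\phi\to\psi}&=X\setminus\cl(\val\phi\setminus\val\psi)
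\end{align*}
We write $x\models\phi$ for $x\in\val\phi$. The following is immediate by induction.

\begin{proposition}[Locality]\label{prop:locality}
Let $V\subseteq X$ be open and non-empty. In the model on $V$ obtained by intersecting the atomic values with $V$, each $D$-sentence $\phi$ has the value $\val\phi\cap V$.
\end{proposition}

\paragraph{Entailment and validity.} We write $\Phi\models_X\psi$ if, in every model on $X$, every point that satisfies all sentences in $\Phi$ satisfies $\psi$. A sentence is \emph{valid on $X$} if it is entailed by the empty set, and $\IL_X$ is the set of such sentences. Note that $\phi\to\psi$ is valid on $X$ iff $\phi\models_X\psi$.

\paragraph{Rigidity.} A space is \emph{locally connected} if its connected open sets form a base. For a finite signature $\Sigma$, let $\rho_\Sigma$ be the conjunction of the sentences $\forall\bar v(P\bar v\lor\neg P\bar v)$ for the predicates $P\in\Sigma$. On a connected open set, this sentence makes the semantics classical.

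\begin{proposition}[Rigidity]\label{prop:rigid}
Let $V\subseteq\val{\rho_\Sigma}$ be a connected open neighborhood of $x$, and let $\alpha$ be a $D$-sentence in the signature $\Sigma$. If $\alpha$ is classically true in $\M_x$, then $V\subseteq\val\alpha$. Otherwise, $V\cap\val\alpha=\emptyset$.
\end{proposition}

\begin{proof}
If $\alpha$ is atomic, then $\val\alpha$ and $\val{\neg\alpha}$ are disjoint open sets covering $V$, so one of them includes $V$. Thus all atomic values of $\Sigma$ in the restriction to $V$ are $\emptyset$ or $V$. On these two values the semantic clauses are the classical ones, and Proposition \ref{prop:locality} applies.
\end{proof}

\section{The logic of the real line is not compact}\label{sec:compactness}

Take a constant $0$ and binary predicates $R$ and $U$. We think of $R$ as a graph on the individuals. For each parameter $c$, we think of the sets $\val{U(c,d)}$, with $d\in D$, as an open cover indexed by the vertices of the graph. Let
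$$\theta\;:=\;\forall v\exists u\,U(u,v),$$
and let $\eta$ be the conjunction of the following sentences:
\begin{align*}
\eta_1&:=\forall v\forall w(R(v,w)\lor\neg R(v,w))\\
\eta_2&:=\forall u\exists v\,U(u,v)\\
\eta_3&:=\forall u\forall v\forall w(U(u,v)\land U(u,w)\to R(v,w))\\
\eta_4&:=\forall u(U(u,0)\lor\theta)\\
\eta_5&:=\neg\neg\theta
\end{align*}
Call a point \emph{critical} if it does not satisfy $\theta$. Call an element of a classical structure \emph{reachable} if some $R$-path of finite positive length leads to it from $0$.

\begin{lemma}\label{lemma:reach}
In a model on a locally connected space, let $x$ be a critical point with $x\models\eta$. Then every individual is reachable in $\M_x$.
\end{lemma}

\begin{proof}
Choose a connected open $V$ with $x\in V\subseteq\val\eta$, and let $Z$ be the set of individuals reachable in $\M_x$. Fix $e\in D$. By $\eta_5$, some $y\in V$ satisfies $\theta$, so $y\models U(c,e)$ for some $c$. Since $x$ is critical, $\eta_4$ gives $x\models U(c,0)$ for this same $c$. By $\eta_3$ we get $x\models R(0,0)$, so $0\in Z$. Consider the open sets
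$$V_1=V\cap\bigcup_{d\in Z}\val{U(c,d)},\qquad V_2=V\cap\bigcup_{d\notin Z}\val{U(c,d)}.$$
They cover $V$ by $\eta_2$. Suppose they had a common point. By $\eta_3$, it would satisfy $R(d,d')$ for some $d\in Z$ and $d'\notin Z$. By $\eta_1$ and Proposition \ref{prop:rigid}, $R(d,d')$ would then hold in $\M_x$, contrary to the definition of $Z$. So $V_1$ and $V_2$ are disjoint. As $V$ is connected and $x\in V_1$, the set $V_2$ is empty. Since $y\in V\cap\val{U(c,e)}$, it follows that $e\in Z$.
\end{proof}

The lemma puts no bound on the lengths of the paths. On the real line they can be unbounded, because arbitrarily long chains of intervals fit into any neighborhood of the origin.

\begin{definition}\label{def:canonical}
Let $(r_c)_{c\in\N}$ enumerate the positive rationals. Let $\mathcal A$ be a classical structure, in a finite signature without $U$, whose domain is $\N$, in which $0$ denotes zero, and in which $R(d,e)$ holds iff $|d-e|\le1$. The \emph{canonical model} $M_{\mathcal A}$ has space $\R$ and domain $\N$, and interprets constants as $\mathcal A$ does. It gives the value $\R$ to the atoms true in $\mathcal A$ and $\emptyset$ to those false in $\mathcal A$, and it puts
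$$I(U)(c,d)=\{t\in\R\mid d-1<r_c|t|<d+1\}.$$
\end{definition}

\begin{lemma}\label{lemma:canonical}
In $M_{\mathcal A}$ we have $\val\theta=\R\setminus\{0\}$ and $\val\eta=\R$. A sentence in the signature of $\mathcal A$ has the value $\R$ if it is true in $\mathcal A$, and $\emptyset$ otherwise.
\end{lemma}

\begin{proof}
The last claim follows from Proposition \ref{prop:rigid}, and it covers $\eta_1$. If $t\ne0$, the numbers $r_c|t|$ are dense in $[0,\infty)$, so $t\models\exists uU(u,e)$ for every $e$. The origin satisfies $U(c,d)$ iff $d=0$. Hence $\val\theta=\R\setminus\{0\}$, and $\eta_4$ and $\eta_5$ hold everywhere. For $\eta_2$, take $d=\lfloor r_c|t|\rfloor$. For $\eta_3$, note that if $I(U)(c,d)$ meets $I(U)(c,e)$, then $|d-e|<2$.
\end{proof}

\begin{theorem}\label{thm:compact}
There is a set of sentences $\Phi$ such that $\Phi\models_\R\theta$, while $\Phi_0\not\models_\R\theta$ for every finite $\Phi_0\subseteq\Phi$.
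\end{theorem}

\begin{proof}
Add a constant $k$. Let $\chi_0:=\neg R(0,k)$, and for $n\ge1$ let
$$\chi_n:=\neg\exists v_1\dots\exists v_n(R(0,v_1)\land R(v_1,v_2)\land\dots\land R(v_n,k)).$$
Put $\Phi=\{\eta\}\cup\{\chi_n\mid n\in\N\}$. If $x$ satisfies $\Phi$, then $k$ is not reachable in $\M_x$, by Proposition \ref{prop:rigid}. So $x\models\theta$ by Lemma \ref{lemma:reach}.

Given a finite $\Phi_0\subseteq\Phi$, choose $\mathcal A$ as in Definition \ref{def:canonical}, with $k$ denoting a number greater than $n+1$ for all $\chi_n\in\Phi_0$. By Lemma \ref{lemma:canonical}, all members of $\Phi_0$ have the value $\R$ in $M_{\mathcal A}$, and $\theta$ fails at the origin.\footnote{The same example refutes compactness for the global notion of entailment, which asks that the conclusion have the value $\R$ whenever all the premises do.}
\end{proof}

Thus no system of finite proofs is sound and strongly complete for $\R$. We turn next to systems that aim only at the valid sentences.

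\section{Recursive enumerability}\label{sec:re}

Let $\Sigma=\{0,R,E,S,\Add,\Mul,P\}$. Call a classical $\Sigma$-structure \emph{standard} if it is as in Definition \ref{def:canonical}, $E$ is the identity, and $S$, $\Add$, $\Mul$ are the graphs of successor, addition, and multiplication. The unary predicate $P$ may denote any subset of $\N$. We use the classical fact that the set of sentences true in all standard structures is $\Pi^1_1$-complete \citep[see][Ch.~16]{Rogers:67}.

Let $\nu$ be a $\Sigma$-sentence which, read classically, says that:
\begin{itemize}
\item $E$ is a congruence for the predicates of $\Sigma$;
\item modulo $E$, the predicates $S$, $\Add$, $\Mul$ are graphs of functions satisfying Robinson arithmetic;
\item $R(v,w)$ is equivalent to $E(v,w)\lor S(v,w)\lor S(w,v)$.
\end{itemize}
For a $\Sigma$-sentence $\alpha$, define
$$\alpha^\sharp\;:=\;\rho_\Sigma\land\nu\land\eta\;\to\;\alpha\lor\theta.$$

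\begin{lemma}\label{lemma:reduction}
The following are equivalent:
\begin{enumerate}
\item $\alpha$ is true in all standard structures;
\item $\alpha^\sharp$ is valid on all locally connected spaces;
\item $\alpha^\sharp$ is valid on $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
$1\Rightarrow2$. Let $x$ be a critical point satisfying $\rho_\Sigma\land\nu\land\eta$. We must show that $x\models\alpha$. By Proposition \ref{prop:rigid}, $\nu$ is true in $\M_x$, so we can form the quotient $\mathcal B$ of the $\Sigma$-reduct of $\M_x$ by $E$. In $\mathcal B$ the successor function is injective and does not take the value $0$, so the values of the numerals are closed under $R$. By Lemma \ref{lemma:reach} they exhaust $\mathcal B$. Thus $\mathcal B$ is isomorphic to a standard structure and satisfies $\alpha$. Since $E$ is a congruence, $\M_x$ satisfies $\alpha$ too, and $x\models\alpha$ by Proposition \ref{prop:rigid}.

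$2\Rightarrow3$. The real line is locally connected.

$3\Rightarrow1$. If $\alpha$ is false in a standard structure $\mathcal A$, then by Lemma \ref{lemma:canonical} the origin of $M_{\mathcal A}$ satisfies $\rho_\Sigma\land\nu\land\eta$, but neither $\alpha$ nor $\theta$.
\end{proof}

\begin{theorem}\label{thm:re}
$\IL_\R$ is $\Pi^1_1$-complete. In particular, it is not recursively axiomatizable.
\end{theorem}

\begin{proof}
Hardness follows from Lemma \ref{lemma:reduction}. For the upper bound, let $J$ and $J'$ range over non-empty open intervals with rational endpoints.

First, countable domains suffice. Given a model on $\R$ and a formula $\psi(v)$ with parameters, choose countably many $d$ whose sets $\val{\psi(d)}$ cover $\val{\exists v\psi}$. For each $J\not\subseteq\val{\forall v\psi}$, choose also a $d$ with $J\not\subseteq\val{\psi(d)}$. Some non-empty countable set of individuals contains the constants and is closed under these choices. By induction, restricting the domain to this set changes no values.

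So $\phi\notin\IL_\R$ iff there are a non-empty $D\subseteq\N$, an interpretation of the constants, and an assignment of open sets $O_\psi$ to the $D$-sentences that obeys the semantic clauses and has $J\not\subseteq O_\phi$ for some $J$. Code an open set by a set of rational intervals of which it is the union. The relation $J\subseteq O$ is arithmetical in a code for $O$: it says that every closed rational subinterval of $J$ is covered by finitely many intervals from the code. The semantic clauses say that $O_\bot=\emptyset$ and that, for all $J$:
\begin{align*}
J\subseteq O_{\psi\land\chi}&\iff J\subseteq O_\psi\text{ and }J\subseteq O_\chi\\
J\subseteq O_{\psi\lor\chi}&\iff J\subseteq O_\psi\cup O_\chi\\
J\subseteq O_{\psi\to\chi}&\iff\text{for all }J'\subseteq J,\ J'\subseteq O_\psi\text{ implies }J'\subseteq O_\chi\\
J\subseteq O_{\forall v\psi}&\iff J\subseteq O_{\psi(d)}\text{ for all }d\in D\\
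J\subseteq O_{\exists v\psi}&\iff J\subseteq\textstyle\bigcup_{d\in D}O_{\psi(d)}
\end{align*}
These conditions are arithmetical in $D$ and the codes, so non-validity is $\Sigma^1_1$.
\end{proof}

\section{Extension to locally connected spaces}\label{sec:spaces}

At the propositional level, the line has the same logic as the plane and every other Euclidean space. We now show that this survives the addition of quantifiers. We first move arbitrary locally connected models to the line, and then move models from the line to other spaces.

\paragraph{Moving to the line.} The first construction uses successively finer chains of connected open sets. This is the classical way of building paths in locally connected complete metric spaces; for a point-free version, see \citet{MoerdijkWraith:86}. Our chains need not converge to a path, since we read the new model directly from them.

\begin{lemma}\label{lemma:toline}
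Let $(Y,D,I)$ be a model on a locally connected space, and let $y\in Y$. There is a model on $\R$ with a countable domain in which the origin satisfies exactly the same sentences as $y$.
\end{lemma}

\begin{proof}
A \emph{chain} consists of:
\begin{itemize}
\item a finite set of \emph{nodes} in $[-1,1]$, including $\pm1$, which divides $[-1,1]$ into closed \emph{segments};
\item a point $y_t\in Y$ for each node $t$;
\item for each segment $[s,t]$, a connected open subset of $Y$ containing $y_s$ and $y_t$, called its \emph{label}.
\end{itemize}
A segment $[s,t]$ with label $B$ can be subdivided in three ways. Each keeps $y_s$ and $y_t$ and uses only labels included in $B$.
\begin{enumerate}
\item[(i)] Given $z\in B$, attach $z$ to the midpoint and label both halves by $B$.
\item[(ii)] Given an open $O\ni y_t$, attach $y_t$ also to the midpoint. Label the half containing $t$ by a connected open neighborhood of $y_t$ inside $B\cap O$, and the other half by $B$. The same can be done at $s$.
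\item[(iii)] Given an open cover $\mathcal U$ of $B$, make every new label a subset of some member of $\mathcal U$. Indeed, the connected open subsets of $B$ that lie in a member of $\mathcal U$ cover $B$. Since $B$ is connected, finitely many of them, each meeting the next, lead from $y_s$ to $y_t$. Use these as labels, and attach points of consecutive intersections to the new nodes.
\end{enumerate}

We build a sequence of chains and a countable set $D'\subseteq D$. The first chain has nodes $-1,0,1$, all carrying $y$, and both labels are a connected open neighborhood of $y$. Initially $D'$ contains the constants and at least one individual. Each stage adds finitely many individuals to $D'$ and treats one $D'$-sentence. By dovetailing, we arrange that every sentence over the final set $D'$ is treated infinitely often. A stage treating $\phi$ has three steps.
\begin{enumerate}
\item[(a)] Apply (i) to every segment. If its label $B$ is not included in $\val\phi$ and $\phi$ is $\psi\to\chi$, choose $z\in\val\psi\setminus\val\chi$. If $B$ is not included in $\val\phi$ and $\phi$ is $\forall v\psi$, choose $z$ and $d$ with $z\notin\val{\psi(d)}$, and add $d$ to $D'$. Such $z\in B$ exist because $B$ is open. In the other cases $z\in B$ is arbitrary.
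\item[(b)] If $\phi$ is $\psi\lor\chi$ or $\exists v\psi$, apply (iii) to every segment whose label is included in $\val\phi$. Use the cover $\{\val\psi,\val\chi\}$ or $\{\val{\psi(d)}\mid d\in D\}$, respectively. In the second case, add to $D'$ one suitable $d$ for each new label.
\item[(c)] For each node $t$ that was present at the start of the stage and has $y_t\in\val\phi$, use (ii) to make the labels adjacent to $t$ subsets of $\val\phi$.
\end{enumerate}
By (a), the maximal length of a segment tends to zero.

For open $O\subseteq Y$, let $O^*$ be the set of $t\in[-1,1]$ such that, in some chain of the sequence, all segments containing $t$ have labels included in $O$. Once this holds, it holds in all later chains. It follows that $O^*$ is open in $[-1,1]$, that $\emptyset^*=\emptyset$, and that $(O_1\cap O_2)^*=O_1^*\cap O_2^*$. In particular, ${}^*$ is monotone. For every node $t$ and $D'$-sentence $\phi$ we have
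\begin{equation}\label{eq:node}
t\in\val\phi^*\iff y_t\in\val\phi.
\end{equation}
The forward direction holds because labels adjacent to $t$ contain $y_t$, and the converse holds by (c).

Consider the model on $[-1,1]$ with domain $D'$ and atomic values $I(P)(\bar d)^*$. We show by induction that each $D'$-sentence $\phi$ has the value $\val\phi^*$ in it. The cases of atoms, $\bot$, and $\land$ are clear.

Let $\phi$ be $\exists v\psi$. Monotonicity gives $\val{\psi(d)}^*\subseteq\val\phi^*$ for all $d\in D'$. Conversely, let $t\in\val\phi^*$. Take a stage treating $\phi$, so late that the segments containing $t$ have labels inside $\val\phi$, and that $t$ is already a node if it ever becomes one. After step (b), some segment containing $t$ has a label inside $\val{\psi(d)}$, with $d\in D'$. If $t$ is never a node, this is the only segment containing $t$, so $t\in\val{\psi(d)}^*$. If $t$ is a node, the same conclusion follows from \eqref{eq:node}. Disjunction is handled in the same way.

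Let $\phi$ be $\psi\to\chi$. The open set $\val\phi^*$ satisfies $\val\phi^*\cap\val\psi^*\subseteq\val\chi^*$, so it is included in the new value of $\phi$. Suppose $t\notin\val\phi^*$. At every stage treating $\phi$, some segment containing $t$ has a label not included in $\val\phi$. By (a) and \eqref{eq:node}, its midpoint lies in $\val\psi^*\setminus\val\chi^*$. These midpoints converge to $t$, so $t$ is outside the new value of $\phi$.

Let $\phi$ be $\forall v\psi$. The open set $\val\phi^*$ is included in $\bigcap_{d\in D'}\val{\psi(d)}^*$. If $t\notin\val\phi^*$, then (a) and \eqref{eq:node} yield midpoints that converge to $t$ and lie outside this intersection. This completes the induction.

By \eqref{eq:node}, the node $0$ satisfies the same sentences as $y$. Finally, restrict the model to $(-1,1)$ and apply a homeomorphism onto $\R$ that fixes $0$.
\end{proof}

\paragraph{Moving from the line.} To pull a model back along a continuous map $g:X\to\R$, we need $g^{-1}$ to commute with closure on the sets that occur in the semantic clauses. For a countable domain there are only countably many such sets, and a generic $g$ will do. Let $C_b(X)$ be the complete metric space of bounded continuous real functions on $X$, with the supremum norm.

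\begin{lemma}\label{lemma:generic}
Let $X$ be a metric space without isolated points, and let $Q\subseteq\R$ be countable. The functions that are constant on no non-empty open set, and have no local extremum with value in $Q$, are dense in $C_b(X)$.
\end{lemma}

\begin{proof}
Write $B(x,r)$ for an open ball. For $n\ge1$ and $q\in Q$, define subsets of $C_b(X)$ as follows:
\begin{itemize}
\item $g\in H_n$ iff, for some $\delta>0$, every ball $B(x,1/n)$ contains $y,z$ with $g(y)-g(z)>\delta$;
\item $g\in G_{n,q}$ iff, for some $\delta>0$, every ball $B(x,1/n)$ with $|g(x)-q|<\delta$ contains $y,z$ with $g(y)>q+\delta$ and $g(z)<q-\delta$.
\end{itemize}
A function lying in all these sets has the required properties. By the Baire category theorem, it suffices to show that the sets are open and dense. They are open, since if $\delta$ works for $g$, then $\delta/2$ works for every function within $\delta/4$ of $g$.

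For density, fix $g$, $\varepsilon>0$, and a set $Z\subseteq X$. Put $r=1/(2n)$, and let $N$ be a maximal subset of $Z$ whose points are at mutual distance at least $r$. For each $p\in N$, choose distinct points $y_p,z_p\in B(p,r/4)$ at which $g$ differs from $g(p)$ by less than $\varepsilon$. Choose a continuous $h_p:X\to[-3\varepsilon,3\varepsilon]$ that vanishes outside $B(p,r/4)$ and has $h_p(y_p)=3\varepsilon$ and $h_p(z_p)=-3\varepsilon$. Any ball of radius $r/4$ meets at most one of the balls $B(p,r/4)$. Hence $g'=g+\sum_ph_p$ is continuous, $\|g'-g\|\le3\varepsilon$, and
$$g'(y_p)>g(p)+2\varepsilon,\qquad g'(z_p)<g(p)-2\varepsilon.$$
If $x\in Z$ or $g'(x)\ne g(x)$, then $x$ is at distance less than $r$ from some $p\in N$, and so $y_p,z_p\in B(x,1/n)$. Taking $Z=X$ gives $g'\in H_n$. Taking $Z=\{x\mid |g(x)-q|<\varepsilon\}$ gives $g'\in G_{n,q}$. In both cases $\delta=\varepsilon$ works.
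\end{proof}

\begin{lemma}\label{lemma:fromline}
Let $X$ be a non-discrete locally connected metrizable space. For every model $(\R,D,I)$ with countable $D$ and every $t\in\R$, some point of some model on $X$ satisfies exactly the same sentences as $t$.
\end{lemma}

\begin{proof}
The component of a non-isolated point of $X$ is open and has no isolated points. By Proposition \ref{prop:locality}, we may assume that it is all of $X$.

Let $\mathcal S$ be the countable family of all sets $\val\psi\setminus\val\chi$ and $\bigcup_d(\R\setminus\val{\psi(d)})$, for $D$-sentences $\psi\to\chi$ and $\forall v\psi$. Let $Q$ be the set of reals that are limit points of some $S\in\mathcal S$ from exactly one side. Such a real is an endpoint of a component of $\R\setminus\cl S$, so $Q$ is countable. The functions taking values on both sides of $t$ form a non-empty open subset of $C_b(X)$. Choose $g$ in this subset as in Lemma \ref{lemma:generic}. Since $X$ is connected, $g(x_0)=t$ for some $x_0$.

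We claim that $g^{-1}(\cl S)=\cl g^{-1}(S)$ for $S\in\mathcal S$. The inclusion $\supseteq$ holds by continuity. For the converse, let $g(x)\in\cl S$, and let $V$ be a connected open neighborhood of $x$. Then $g(V)$ is a non-degenerate interval containing $g(x)$. It meets $S$ if $g(x)\in S$, or if $g(x)$ is a limit point of $S$ from both sides. In the remaining case $g(x)\in Q$. Then $g(x)$ is interior to $g(V)$, and again $g(V)$ meets $S$. This proves the claim.

Define a model on $X$ with domain $D$ and atomic values $g^{-1}(I(P)(\bar d))$. By induction, using the claim for $\to$ and $\forall$, each $D$-sentence $\phi$ has the value $g^{-1}(\val\phi)$. So $x_0$ is as required.
\end{proof}

\begin{theorem}\label{thm:spaces}
Let $X$ be a non-discrete locally connected metrizable space. For any set of sentences $\Phi\cup\{\psi\}$, the following are equivalent:
\begin{enumerate}
\item $\Phi\models_X\psi$;
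\item $\Phi\models_\R\psi$;
\item $\Phi\models_Y\psi$ for every locally connected space $Y$.
\end{enumerate}
In particular, $\IL_X=\IL_\R$ is $\Pi^1_1$-complete, and entailment on $X$ is not compact.
\end{theorem}

\begin{proof}
Clearly 3 implies 1 and 2. If 3 fails, Lemma \ref{lemma:toline} gives a counterexample to 2 with a countable domain, and Lemma \ref{lemma:fromline} turns it into a counterexample to 1. The last claim follows from Theorems \ref{thm:compact} and \ref{thm:re}.
\end{proof}

On a discrete space every point is evaluated classically. So the locally connected metrizable spaces have exactly two logics between them.

\section{Failure of Craig interpolation}\label{sec:craig}

The calculus \textsf{QH} has the interpolation property \citep{Schutte:62}. Its extension $\IL_\R$ does not, because an interpolant would have to express reachability without the help of $U$.

\begin{theorem}
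There are sentences $\phi$ and $\psi$ with $\phi\models_\R\psi$ such that no sentence $\gamma$ in their common signature satisfies both $\phi\models_\R\gamma$ and $\gamma\models_\R\psi$.
\end{theorem}

\begin{proof}
Let $\psi:=\eta\to\theta$ and
$$\phi\;:=\;\rho_{\{R,P\}}\land P0\land\forall v\forall w(Pv\land R(v,w)\to Pw)\land\exists v\neg Pv.$$
The common signature is $\{0,R\}$. If $x\models\phi$, then some individual is unreachable in $\M_x$, by Proposition \ref{prop:rigid}. Lemma \ref{lemma:reach} thus gives $\val\phi\cap\val\eta\subseteq\val\theta$. As $\val\phi$ is open, $\val\phi\subseteq\val\psi$.

Suppose $\gamma$ is an interpolant, and let $\mathcal A=(\N,0,R)$ be as in Definition \ref{def:canonical}. The origin of $M_{\mathcal A}$ does not satisfy $\psi$, so it does not satisfy $\gamma$. By Lemma \ref{lemma:canonical}, $\gamma$ is false in $\mathcal A$. Let $\mathcal B$ be a proper elementary extension of $\mathcal A$ in classical logic with equality. Then $\gamma$ is false in $\mathcal B$, and $\N$ is a proper subset of $\mathcal B$ that is closed under $R$. Interpret $P$ as $\N$, and form the model on $\R$ that gives the value $\R$ to the true atoms of this structure and $\emptyset$ to the others. By Proposition \ref{prop:rigid}, $\val\phi=\R$ and $\val\gamma=\emptyset$ in this model. This contradicts $\phi\models_\R\gamma$.
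\end{proof}

\section{Transferring the results to modal logic}\label{sec:modal}

\paragraph{Background on the modal semantics.} Add $\Box$ to the language, and let $\Diamond$ abbreviate $\neg\Box\neg$. A \emph{modal model} is defined like a model, except that the atomic values are arbitrary subsets of $X$. The connectives and quantifiers are evaluated classically at each point, and $\val{\Box\phi}=\inte\val\phi$. Let $\ML_X$ be the set of modal sentences valid on $X$.

The G\"odel--McKinsey--Tarski translation prefixes $\Box$ to all atoms, implications, and universal formulas. In a modal model, the translation of $\phi$ has the value that $\phi$ has in the model obtained by taking the interiors of the atomic values. Theorems \ref{thm:compact} and \ref{thm:re} therefore already show that the modal logic of $\R$ is not compact and is $\Pi^1_1$-hard, even if only countable domains are allowed. For arbitrary domains, a new pair of sentences $\eta',\theta'$ gives the exact complexity.

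\paragraph{Characterizing the real field.} Let $\Sigma'=\{E,<,\Add,\Mul,N,P\}$. A \emph{real structure} is a classical $\Sigma'$-structure with domain $\R$ in which $E$ is the identity, $<$, $\Add$, $\Mul$ have their usual meanings, $N$ denotes $\N$, and $P$ denotes any set of reals. The ordered field of reals with a predicate for $\N$ is bi-interpretable with full second-order arithmetic. So the set $T$ of sentences true in all real structures is complete for $\Pi^2_1$, the class defined by one universal quantifier over sets of reals followed by a formula of second-order arithmetic.

Let $\nu'$ say that $E$ is a congruence for $\Sigma'$, that the quotient is an ordered field, that $0$ is the only element of $N$ below $1$, and that $N(v)\leftrightarrow N(v+1)$ for all $v\ge0$. Take a new unary predicate $F$, abbreviate $\exists v(Fv\land u<v\land v<w)$ by $\beta(u,w)$, and put:
\begin{align*}
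\rho'&:=\Box\textstyle\bigwedge_{Q\in\Sigma'}\forall\bar v(\Box Q\bar v\lor\Box\neg Q\bar v)\\
\eta'&:=\Box\big(\exists vFv\;\land\;\forall v\forall w(Fv\land Fw\to E(v,w))\\
&\qquad\quad\land\;\forall u\forall w(\beta(u,w)\to\Box\beta(u,w))\big)\\
\theta'&:=\exists u\Box\exists v(Fv\land E(u,v))
\end{align*}
Thus $\eta'$ says that $F$ describes a continuous function into the field, and $\theta'$ says that this function is constant near the point of evaluation.

\begin{lemma}\label{lemma:field}
In a modal model on a locally connected space, suppose that $x\models\rho'\land\nu'\land\eta'$ and $x\not\models\theta'$. Then the quotient $K$ of the $\Sigma'$-reduct of $\M_x$ by $E$ is isomorphic to a real structure.
\end{lemma}

\begin{proof}
Choose a connected open $V$ with $x\in V\subseteq\val{\rho'\land\eta'}$. By $\rho'$, each atomic value of $\Sigma'$ is clopen in $V$. So the structures $\M_y$ with $y\in V$ all have the same $\Sigma'$-reduct. By $\eta'$, the predicate $F$ picks out one element $f(y)\in K$ at each $y\in V$, and $f:V\to K$ is continuous for the order topology. Since $x\not\models\theta'$, the function $f$ takes two values $a<b$.

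Suppose some non-empty subset of $K$ is bounded above but has no supremum. Its set $H$ of upper bounds is then clopen. Pick $l\notin H$ and $h\in H$, so that $l<h$. The increasing affine map sending $l$ to $a$ and $h$ to $b$ carries $H$ to a clopen set that contains $b$ but not $a$. This contradicts the connectedness of $f(V)$. Hence $K$ is a complete ordered field, and so is isomorphic to $\R$. Finally, $\nu'$ forces $N$ to denote the natural numbers.
\end{proof}

\begin{theorem}\label{thm:modal}
$\ML_X$ is $\Pi^2_1$-hard for every non-discrete locally connected metrizable space $X$. For $X=\R^n$ with $n\ge1$, it is $\Pi^2_1$-complete.
\end{theorem}

\begin{proof}
For a $\Box$-free $\Sigma'$-sentence $\alpha$, let
$$\alpha^\flat\;:=\;\rho'\land\nu'\land\eta'\;\to\;\alpha\lor\theta'.$$
If $\alpha\in T$, then $\alpha^\flat\in\ML_X$ by Lemma \ref{lemma:field}. Suppose instead that $\alpha$ is false in a real structure $\mathcal A$. Fix a metric on $X$ and a non-isolated point $x$. Take the domain $\R$, give each atom of $\Sigma'$ the value $X$ or $\emptyset$ according to its truth in $\mathcal A$, and let $I(F)(d)$ be the set of points at distance $d$ from $x$. The distance from $x$ is continuous, and is not constant on any neighborhood of $x$. So $\alpha^\flat$ fails at $x$. This proves hardness.

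For the upper bound, let $\phi$ have a countermodel on $\R^n$. Start with a non-empty countable set of individuals containing the constants. Close it under a choice of witnesses to existential formulas and counterexamples to universal formulas, at every point and for all parameters. The resulting set has size at most $2^{\aleph_0}$, and restricting the domain to it changes no values. We may thus assume that $D\subseteq\R$. The domain, the constants of $\phi$, and the satisfaction relations of its finitely many subformulas are then finitely many relations on $\R$, which can be coded by one set $P\subseteq\R$. That these relations obey the semantic clauses and refute $\phi$ at some point is expressed by a $\Sigma'$-sentence $\sigma_\phi$, computable from $\phi$. Thus $\phi\in\ML_{\R^n}$ iff $\neg\sigma_\phi\in T$.
\end{proof}

\begin{corollary}
The set of sentences in $\ML_\R$ that contain only unary predicates is $\Pi^2_1$-complete.
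\end{corollary}

\begin{proof}
We use the substitution of \citet{Kripke:62}. In $\alpha^\flat$, replace each atom $Q(v_1,\dots,v_m)$ with $Q\in\Sigma'$ by $\Diamond(Q_1v_1\land\dots\land Q_mv_m)$, where the $Q_i$ are new unary predicates. Substitution preserves validity. Conversely, take the countermodel built above from $\mathcal A$, and assign distinct cosets of $\mathbb Q$ in $\R$ to the true atoms of $\mathcal A$. Let $I(Q_i)(d)$ be the union of the cosets assigned to atoms $Q(\bar d)$ with $d_i=d$. Then $Q_1d_1\land\dots\land Q_md_m$ holds on a dense set if $Q(\bar d)$ is true in $\mathcal A$, and nowhere otherwise. So the substituted formulas have the values of the atoms they replace, and we again have a countermodel.
\end{proof}

\begin{corollary}
There is a sentence which, provably in \textsf{ZFC}, belongs to $\ML_\R$ iff the continuum hypothesis fails.
\end{corollary}

\begin{proof}
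The continuum hypothesis holds iff $\R$ carries a linear order in which every element has countably many predecessors. Pairs and sequences of reals can be coded by reals, so some $\Sigma'$-sentence $\sigma$ says that $P$ codes such an order. Take $(\neg\sigma)^\flat$.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

The incompleteness of \textsf{QH} and \textsf{QS4} for the real line cannot be repaired by any recursively enumerable set of further axioms. The intuitionistic logic of the line is $\Pi^1_1$-complete and is shared by all non-discrete locally connected metrizable spaces. Its modal logic is $\Pi^2_1$-complete.

The proofs explain why local connectedness has this effect only once quantifiers are present. A single open cover looks trivial near any given point, since the point has a neighborhood inside one of its members. A quantifier lets a sentence speak of infinitely many covers of one neighborhood, on ever smaller scales. Because the domain is constant, all these covers are indexed by the same graph throughout the neighborhood, and the connectedness of the space becomes a property of that graph.

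Several questions remain. The first is whether the monadic fragment of $\IL_\R$ is recursively axiomatizable; our intuitionistic argument needs a rigid binary predicate. Second, the $\Pi^1_1$ upper bound leaves room for a complete calculus with an $\omega$-rule, and it would be good to have a natural one. Third, for the modal logic of $\R$ with countable domains we have obtained only a lower bound. Finally, among metrizable spaces without isolated points, the zero-dimensional ones have the logic \textsf{QH} by Kremer's theorem, and the locally connected ones have the logic $\IL_\R$ by Theorem \ref{thm:spaces}. We do not know which logics arise from the spaces that are neither.

\end{document}
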